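# Exact optical activity and photon scattering in the spacetime of a scalar-tensor screwed cosmic string

Claude

*Autonomous unpublished manuscript*

**Abstract.** A screwed cosmic string in scalar-tensor gravity carries a logarithmic dilaton profile, which rotates the polarization of light through a Chern-Simons coupling. This effect has been computed only in geometric optics. We solve the wave problem exactly, for any coupling, frequency, angle of incidence and deficit angle, and we allow the Chern-Simons angle to wind around the string as well. The scattering matrix is obtained in closed form, and the axion vortex is a limiting case. For the screwed string, with Chern-Simons angle $\kappa\ln\rho$, the isotropic partial wave reverses its helicity with probability $\tanh^2(\pi\kappa/2)$. The helicity-reversal cross section grows as $\kappa^2$ at weak coupling and as $|\kappa|^{3/2}$ at strong coupling. The rotation angle is logarithmic in the distances of source and observer from the string, and we bound the error of this law explicitly. The linear distance law proposed earlier, and the coupling of $10^{-26}$ eV inferred from it, must be replaced.

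## I. INTRODUCTION

A Chern-Simons term in the electromagnetic action makes empty space optically active [1]. Early claims of such an effect in radio galaxies [2] were disputed [3], but the question has returned with the polarization of the cosmic microwave background (CMB) [4]. A joint analysis of ACT and Planck data gives an isotropic rotation of $0.277^\circ\pm0.057^\circ$, although systematic errors have not been excluded [5].

Cosmic strings are natural sources of the required field gradient. Bezerra, Mosquera Cuesta and Ferreira [6] considered a screwed cosmic string (SCS), whose dilaton generates torsion, and coupled the torsion vector to a Chern-Simons current. They expanded the dispersion relation to first order and obtained a rotation proportional to the distance travelled. The same law was used in Ref. [7]. Axion strings have since been studied in much more detail [8,9]. These studies rely on the geometric-optics rule that the rotation is half the change of the Chern-Simons angle $\theta$ along the ray [10].

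Beyond geometric optics, the two helicities mix and fewer results are available. Planar profiles have been treated in Refs. [11], piecewise constant $\theta$ in slabs, cylinders and spheres in Ref. [12], and inhomogeneous backgrounds perturbatively in Ref. [13]. The closest work to ours is that of Manohar [14], who found exact waves around an axion vortex, where $\theta$ is proportional to the azimuth (see also Ref. [15]). In that background a constant change of polarization basis separates the field equations into Bessel equations. The radial gradient of an SCS prevents this separation. To our knowledge, no exact solution has been given in its presence.

In this paper we obtain that solution, for an arbitrary combination of radial and azimuthal gradients. We work with the $2\times2$ minors of the two regular solutions, a device known as the compound matrix method [16]. Here the minors turn out to be generalized hypergeometric functions, and their asymptotics give every element of the scattering matrix.

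Section II describes the background. In Section III we reduce the Maxwell equations to a radial system, which is solved in Section IV. The main result is Eqs. (23)–(25). Section V derives the optical effects of the SCS, Section VI compares them with Ref. [6] and with the data, and Section VII contains closing remarks.

## II. THE SCREWED COSMIC STRING BACKGROUND

To first order in the energy per unit length $\mu$, the Jordan-Fierz metric and the dilaton outside a straight SCS are [6]

$$ds^2=\Big[1+\frac{8G_0\mu\alpha_0^2}{\xi}\ln\frac{\rho}{r_0}\Big]\big(-dt^2+dz^2+d\rho^2+b^2\rho^2d\varphi^2\big),\qquad \phi=\frac{4G_0\mu\alpha_0}{\xi}\ln\frac{\rho}{r_0}. \tag{1}$$

Here $b^2=1-8G_0\mu$, $r_0$ is the core radius, $\alpha_0$ is the coupling of the dilaton to matter, and $\xi=1-2\epsilon\alpha_0^2$ contains the torsion coupling $\epsilon$. We treat Eq. (1) as a fixed background.

We normalize the Chern-Simons coupling $\lambda$ through the field equation of Ref. [6], $\nabla_\mu F^{\mu\nu}=\lambda\alpha_0\tilde F^{\mu\nu}\partial_\mu\phi$. This equation is conformally invariant, so the first bracket in Eq. (1) drops out. On the remaining cone, with a suitable choice of orientation,

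$$\nabla\times{\bf E}=-\partial_t{\bf B},\qquad \nabla\times{\bf B}-\partial_t{\bf E}=\nabla\theta\times{\bf E}, \tag{2}$$

where

$$\theta=\lambda\alpha_0\phi=\kappa\ln\frac{\rho}{r_0},\qquad \kappa=\frac{4\lambda G_0\mu\alpha_0^2}{\xi}. \tag{3}$$

At nonzero frequency the two Gauss laws follow from Eq. (2). Both $\kappa$ and $\lambda$ are dimensionless. The superconducting string, in the approximation used in Ref. [6], differs only in the values of the constants.

We solve the more general problem

$$\theta=2a\ln\frac{\rho}{r_0}+2c\,b\varphi,\qquad w^2\equiv a^2+c^2 . \tag{4}$$

The SCS has $a=\kappa/2$ and $c=0$. The axion vortex has $a=0$. Throughout, $0<b\le1$, $a$ is any nonzero real number, and $|c|<1$. The last condition only avoids resonances in the series at the origin.

## III. CHERN-SIMONS COUPLING AND THE RADIAL EQUATIONS

The background is invariant under boosts along the string, and so are $E_z$ and $B_z$. A wave with frequency $\omega$ and longitudinal wave number $|k_z|<\omega$ can therefore be boosted to a $z$-independent wave with frequency $k=(\omega^2-k_z^2)^{1/2}$. For time dependence $e^{-ikt}$, the transverse parts of Eq. (2) give

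$${\bf E}_\perp=\frac ik\,{\bf V}\times\hat z,\qquad {\bf B}_\perp=-\frac ik\,\nabla E_z\times\hat z,\qquad {\bf V}\equiv\nabla B_z-E_z\nabla\theta . \tag{5}$$

The longitudinal parts then become

$$\nabla\cdot{\bf V}+k^2B_z=0,\qquad \nabla^2E_z+\nabla\theta\cdot{\bf V}+k^2E_z=0 . \tag{6}$$

Take fields proportional to $e^{im\varphi}$ with $m$ an integer, and set $\nu=m/b$, $x=k\rho$ and $D=x\,d/dx$. Since $\nabla^2\theta=0$ off the axis, Eq. (6) reads

$$\begin{aligned}(D^2+x^2-\nu^2-4w^2)E_z+2(aD+ic\nu)B_z&=0,\\ (D^2+x^2-\nu^2)B_z-2(aD+ic\nu)E_z&=0 .\end{aligned} \tag{7}$$

For a plane wave, $E_z$ and $B_z$ are proportional to the two linear polarization amplitudes, so $f_\pm=E_z\pm iB_z$ are the helicity amplitudes. They satisfy

$$(D\mp ia)f_\pm=g_\pm,\qquad (D\mp ia)g_\pm=(L_\pm^2-x^2)f_\pm+2w^2f_\mp, \tag{8}$$

where the first equation defines $g_\pm$, and $L_\pm^2=(\nu\mp c)^2+w^2$.

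Consider first large $x$. Removing a factor $x^{-1/2\pm ia}$ from $f_\pm$ leaves a free oscillator equation with an integrable $O(x^{-2})$ perturbation. Every solution therefore behaves as

$$\begin{aligned}f_\pm&=x^{-1/2\pm ia}\big[A^{\rm out}_\pm e^{ix}+A^{\rm in}_\pm e^{-ix}+O(1/x)\big],\\ g_\pm&=i\,x^{1/2\pm ia}\big[A^{\rm out}_\pm e^{ix}-A^{\rm in}_\pm e^{-ix}+O(1/x)\big].\end{aligned} \tag{9}$$

Near the axis, the indicial equation of Eq. (7) is $(s^2-\nu^2)^2+4(a\nu+ics)^2=0$. Define real numbers $p\ge0$ and $q$ by

$$(p+iq)^2=\nu^2+c^2+2ia\nu . \tag{10}$$

This gives the identities

$$p^2-q^2=\nu^2+c^2,\qquad pq=a\nu,\qquad (p^2+a^2)(a^2-q^2)=a^2w^2 . \tag{11}$$

In particular $p\ge|c|$ and $|q|<|a|$. The four exponents are $-c\pm(p+iq)$ and $c\pm(p-iq)$.

We require finite electromagnetic energy near the axis. By Eq. (5), this means that $\nabla E_z$ and $\bf V$ are square integrable there, and it leaves two solutions, which we call regular. Unless $\nu=c=0$, they begin as

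$$(E_z,B_z)\simeq x^{s_1}(s_1,\,2a-i\nu),\quad x^{s_2}(s_2,\,2a+i\nu),\qquad s_{1,2}=p\pm(iq-c). \tag{12}$$

The determinant of these two vectors is $-4ac+2i(2aq+\nu p)$. It is nonzero because $aq$ has the sign of $\nu$. For $n\ge1$ no $s_j+2n$ is an exponent, so each solution is $x^{s_j}$ times a convergent series in $x^2$.

When $\nu=c=0$, the regular solutions begin as $(0,1)$ and $(1,2a\ln x)$. The first is a series in $x^2$. The second is $2a\ln x$ times the first, plus another such series.

The scattering matrix of the partial wave $m$ is defined on the regular solutions by $A^{\rm out}=S_mA^{\rm in}$.

## IV. EXACT SOLUTION AND SCATTERING MATRIX

Label the two regular solutions by 1 and 2, and write $[f,g]=f_1g_2-f_2g_1$. Introduce the minors

$$\Delta=[f_+,f_-],\quad X_\pm=[f_\pm,g_\pm],\quad Z=[g_+,f_-]-[f_+,g_-],\quad Q=[g_+,g_-].$$

The sixth independent minor is $[g_+,f_-]+[f_+,g_-]=D\Delta$. Differentiating with Eq. (8), and setting $K=\nu^2+c^2+w^2$, we find the closed system

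$$\begin{gathered}(D\mp2ia)X_\pm=\pm2w^2\Delta,\qquad DZ=-4\nu c\,\Delta,\\ D^2\Delta=2(K-x^2)\Delta+2Q,\\ DQ=(K-x^2)D\Delta+2\nu c\,Z-2w^2(X_+-X_-).\end{gathered} \tag{13}$$

Each minor is $x^{2p}$ times a series in $x^2$. This is also true for $\nu=c=0$, where the logarithms cancel. With $\tau=p+n$, the first line of Eq. (13) gives

$$\Delta=\sum_{n\ge0}d_nx^{2\tau},\qquad X_\pm=\pm w^2\sum_{n\ge0}\frac{d_nx^{2\tau}}{\tau\mp ia},\qquad Z=-2\nu c\sum_{n\ge0}\frac{d_nx^{2\tau}}{\tau}, \tag{14}$$

with $d_0\ne0$. If $\nu c=0$, the last formula means $Z=0$. Indeed, $Z$ is then constant and vanishes at the origin. For $p>0$ this follows from the factor $x^{2p}$. For $p=0$ it follows because $g_\pm=\pm iaf_\mp$ at leading order.

Eliminating $Q$ from Eq. (13) and collecting the power $x^{2\tau}$ gives, for $n\ge1$,

$$\Big[\tau^3-K\tau+\frac{\nu^2c^2}{\tau}+\frac{w^4\tau}{\tau^2+a^2}\Big]d_n=-\big(\tau-\tfrac12\big)d_{n-1}. \tag{15}$$

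The recurrence has only two terms, and this is why the problem is solvable. By Eq. (11), the bracket factorizes as

$$\frac{(\tau^2-p^2)(\tau^2-c^2)(\tau^2+q^2)}{\tau(\tau^2+a^2)} .$$

Inside a Gamma function, let $\Gamma(y\pm y')$ denote the product $\Gamma(y+y')\Gamma(y-y')$. After rescaling one of the regular solutions,

$$d_n=\frac{(-1)^n}{n!}\,\frac{\Gamma(\tau+\frac12)\,\Gamma(\tau+1)\,\Gamma(\tau+1\pm ia)}{\Gamma(\tau+p+1)\,\Gamma(\tau+1\pm c)\,\Gamma(\tau+1\pm iq)} . \tag{16}$$

Thus $\Delta$, $X_\pm$ and $Z$ are $x^{2p}$ times ${}_4F_5$ functions of $-x^2$.

We now use the standard asymptotic expansion of these functions (Ref. [17], Sec. 16.11). Suppose that no two of $u_1,\dots,u_4$ differ by an integer, that none is a pole of $\Gamma$, and that $h=\sum u_i-\sum v_j+\frac12$ is real. Then, as $x\to+\infty$,

$$\begin{aligned}\sum_{n\ge0}\frac{\prod_{i=1}^4\Gamma(u_i+n)}{\prod_{j=1}^5\Gamma(v_j+n)}\frac{(-x^2)^n}{n!}={}&\frac{x^{h}}{\sqrt\pi}\Big[\cos\Big(2x+\frac{\pi h}2\Big)+O(x^{-1})\Big]\\&+\sum_{i=1}^4x^{-2u_i}\Big[\frac{\Gamma(u_i)\prod_{l\ne i}\Gamma(u_l-u_i)}{\prod_j\Gamma(v_j-u_i)}+O(x^{-2})\Big].\end{aligned} \tag{17}$$

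In all our series the $v_j$ are $2p+1$, $p+1\pm c$ and $p+1\pm iq$. For $\Delta$, the $u_i$ are $p+\frac12$, $p+1$ and $p+1\pm ia$, so that $h=-2p-1$. For $X_\pm$, the parameter $p+1\mp ia$ is lowered by one. For $Z$, the parameter $p+1$ is lowered by one. The hypotheses hold because $a\neq0$, and because $p>0$ whenever $Z\ne0$.

For $\Delta$, the oscillating term and the term with $u_i=p+\frac12$ dominate. For $X_\pm$ and $Z$, the lowered parameter dominates. The reflection and duplication formulas of the Gamma function, together with $pq=a\nu$, then give

$$\sqrt\pi\,x\Delta=\sin(2x-\pi p)+\frac{\cos\pi c\,\cosh\pi q}{\cosh\pi a}+O(1/x), \tag{18}$$

$$\sqrt\pi\,Z\to-\frac{2\sin\pi c\,\sinh\pi q}{\sinh\pi a},\qquad \sqrt\pi\,x^{-2ia}X_+\to R,\qquad \sqrt\pi\,x^{2ia}X_-\to-\bar R, \tag{19}$$

where $R$ is written out in Eq. (25).

On the other hand, Eq. (9) shows that the coefficient of $e^{-2ix}$ in $x\Delta$ is $W=[A^{\rm in}_+,A^{\rm in}_-]$. By Eq. (18),

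$$W=\frac{i\,e^{i\pi p}}{2\sqrt\pi}\neq0, \tag{20}$$

so $S_m$ exists. Substituting $A^{\rm out}=S_mA^{\rm in}$ in Eq. (9) gives

$$x\Delta=W\big(e^{-2ix}+{\rm tr}\,S_m+e^{2ix}\det S_m\big)+O(1/x), \tag{21}$$

$$Z\to2iW(S_{++}-S_{--}),\qquad x^{\mp2ia}X_\pm\to\pm2iW\,S_{\pm\mp}. \tag{22}$$

Comparing these with Eqs. (18) and (19), we obtain the **exact scattering matrix**

$$S_m=-e^{-i\pi p}\begin{pmatrix}iT&R\\ \bar R&i\bar T\end{pmatrix}, \tag{23}$$

$$T=\frac{\cosh\pi q}{\cosh\pi a}\cos\pi c+i\,\frac{\sinh\pi q}{\sinh\pi a}\sin\pi c, \tag{24}$$

$$R=\frac{\pi w^2\,2^{-2ia}\,\Gamma(1+2ia)^2\,\Gamma(p-ia)}{\Gamma(p+1+ia)\,\Gamma(1+ia\pm c)\,\Gamma(1+ia\pm iq)} . \tag{25}$$

The amplitude $T$ preserves helicity and $R$ reverses it. The frequency and the angle of incidence enter only through the variable $x=k\rho$ in Eq. (9).

The result can be checked in two ways. First, we did not use the coefficient of $e^{2ix}$ in Eq. (18). It requires $\det S_m=-e^{-2i\pi p}$, that is, $|T|^2+|R|^2=1$. Evaluating the modulus of Eq. (25) by the reflection formula and the last identity in Eq. (11) gives

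$$|R|^2=\frac{(\sinh^2\pi a-\sinh^2\pi q)(\sinh^2\pi a+\sin^2\pi c)}{\sinh^2\pi a\,\cosh^2\pi a}. \tag{26}$$

This equals $1-|T|^2$, so $S_m$ is unitary.

Second, at $a=0$, the vortex background of Ref. [14], Eq. (8) is a Bessel equation of matrix order $p+(c/p)(c\sigma_1-\nu\sigma_3)$, where $\sigma_i$ are the Pauli matrices. It gives directly $T=\cos\pi c+i(\nu/p)\sin\pi c$ and $R=(c/p)\sin\pi c$. These are the limits of Eqs. (24) and (25) as $a\to0$ with $c\neq0$.

Finally, for the SCS the finite-energy condition is the one that a smooth core selects. Let $c=0$, and replace the region $\rho<r_0$ by any smooth core of fixed shape with the same symmetries. Equation (6) remains valid there. At $k=0$, multiplying its two parts by $\bar B_z$ and $\bar E_z$ and integrating over a disc gives

$$\int\big(|\nabla E_z|^2+|{\bf V}|^2\big)\,dA=\oint\big(\bar E_z\nabla E_z+\bar B_z{\bf V}\big)\cdot{\bf n}\,dl . \tag{27}$$

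For $m\neq0$, a solution that is smooth in the core and decays outside it makes the right side vanish at infinity, and is therefore zero. Hence the two smooth solutions have linearly independent growing parts outside the core. This persists for small $kr_0$, since their values and derivatives at $r_0$ change by $O(k^2r_0^2)$. The growing and decaying parts scale as $x^{p}$ and $x^{-p}$, so the admixture of irregular solutions is $O((kr_0)^{2p})$.

For $m=0$, Eq. (6) shows that $\bf V$ and $\nabla E_z+\theta{\bf V}$ have divergences of order $k^2$. Their fluxes through the core boundary are then $O(k^2r_0^2)$ relative to the fields. Up to powers of $\ln x$, these two fluxes are the coefficients of the irregular solutions. The admixture is thus $O(k^2r_0^2)$ up to logarithms. In both cases the scattering matrix tends to Eq. (23) as $kr_0\to0$, whatever the core.

## V. OPTICAL EFFECTS OF THE SCREWED COSMIC STRING

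Multiplying $f_\pm$ by $e^{\pm i\beta}$ rotates the polarization by $\beta$. Consider a partial wave coming in at radius $\rho_s$ and going out at $\rho_o$, both in the wave zone. By Eqs. (9) and (23), its helicity-preserving part is rotated by

$$\beta_m=a\ln\frac{\rho_o}{\rho_s}+\arg T,\qquad \tan(\arg T)=\frac{\tanh\pi q}{\tanh\pi a}\,\tan\pi c . \tag{28}$$

As $\nu\to\pm\infty$ we have $q\to\pm a$ and $\arg T\to\pm\pi c$, which is the geometric-optics value. A winding $\theta$ thus produces a diffractive correction to the rotation. For the SCS, $T$ is real and positive, and there is no such correction at any coupling. From now on we set $c=0$.

The wave effect of the SCS is helicity reversal, with probability

$$|R_m|^2=1-\frac{\cosh^2\pi q}{\cosh^2\pi a},\qquad q^2=\tfrac12\Big(\sqrt{\nu^4+4a^2\nu^2}-\nu^2\Big). \tag{29}$$

In particular, $|R_0|^2=\tanh^2(\pi\kappa/2)$ at all frequencies.

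Each partial wave of an incident plane wave carries the flux through a strip of width $1/(bk)$. The cross section per unit length for helicity reversal is therefore $\sigma=(bk)^{-1}\sum_m|R_m|^2$. For small $a$ and $m\neq0$, Eq. (11) gives $|R_m|^2=\pi^2a^4\nu^{-2}[1+O(a^2)]$, uniformly in $m$. Hence

$$\sigma=\frac{\pi^2a^2}{bk}\Big[1+\frac{\pi^2a^2}{3}(b^2-2)+O(a^4)\Big]. \tag{30}$$

For large $|a|$, put $\nu=|a|^{3/2}y$. At fixed $y\neq0$, Eq. (11) gives $|a|-|q|\to1/(2y^2)$, so $|R_m|^2\to1-e^{-\pi/y^2}$. It also gives

$$|R_m|^2\le2\pi(|a|-|q|)\le2\pi/y^2 .$$

Together with $|R_m|^2\le1$, this allows the sum to be replaced by an integral, by dominated convergence. We find

$$\sigma\simeq\frac{|a|^{3/2}}{k}\int_{-\infty}^\infty\big(1-e^{-\pi/y^2}\big)dy=\frac{2\pi|a|^{3/2}}{k},\qquad |a|\to\infty . \tag{31}$$

This fractional power cannot be seen at any finite order in the coupling.

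Astronomical sources and observers may lie at distances comparable to the impact parameter $d=|\nu|/k$, where Eq. (9) does not apply. We now extend the rotation law to that region. Take $m\ne0$ and define

$$L=\sqrt{\nu^2+a^2},\qquad \varepsilon=\frac{\pi a^2}{L}\le\frac{\pi\kappa^2}{4kd}. \tag{32}$$

Write $f_\pm=x^{\pm ia}\psi_\pm$. Equation (8) becomes $(D^2+x^2-L^2)\psi=2a^2U\psi$, where $U$ is the unitary matrix with zero diagonal and $U_{\pm\mp}=x^{\mp2ia}$. Use variation of constants with Hankel functions,

$$\psi=\psi^{\rm out}H_L^{(1)}+\psi^{\rm in}H_L^{(2)},\qquad D\psi=\psi^{\rm out}DH_L^{(1)}+\psi^{\rm in}DH_L^{(2)} .$$

The Wronskian $H^{(1)}_LDH^{(2)}_L-H^{(2)}_LDH^{(1)}_L=-4i/\pi$ implies that $\Psi=(\psi^{\rm out},\psi^{\rm in})$ obeys

$$\|D\Psi\|\le\pi a^2\,|H_L^{(1)}|^2\,\|\Psi\| .$$

For $x>L\ge\frac12$ one has $|H_L^{(1)}(x)|^2\le(2/\pi)(x^2-L^2)^{-1/2}$ (Ref. [18], Sec. 13.74). The integral of $\pi a^2|H_L^{(1)}|^2\,dx/x$ over $x>L$ is therefore at most $\varepsilon$, and Gronwall's inequality gives

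$$\|\Psi(x)-\Psi(\infty)\|\le(e^\varepsilon-1)\,\|\Psi(\infty)\|,\qquad x\ge L . \tag{33}$$

At infinity, $\psi^{\rm out}=ie^{i\pi L}S_m\psi^{\rm in}$. By Eq. (23), this unitary matrix has eigenphases $\pi(L-p)\pm\zeta$, where $\cos\zeta=T$. Equation (11) gives $L^2-p^2=a^2-q^2\le a^4/L^2$. It follows that $0\le\pi(L-p)\le\varepsilon$, and that

$$\tfrac12\zeta^2\le-\ln\cos\zeta=\int_{|q|}^{|a|}\pi\tanh(\pi y)\,dy\le\tfrac12\pi^2(a^2-q^2)\le\tfrac12\varepsilon^2 .$$

The matrix is thus within $2\varepsilon$ of the identity.

Let $\psi_0=\psi^{\rm in}(\infty)$, so that $\|\Psi(\infty)\|=\sqrt2\,\|\psi_0\|$. For $\varepsilon\le\frac12$ we have $2\varepsilon+\sqrt2(e^\varepsilon-1)\le4\varepsilon$, and therefore

$$\|\psi^{\rm in}(x)-\psi_0\|,\ \ \|\psi^{\rm out}(x)-\psi_0\|\ \le\ 4\varepsilon\,\|\psi_0\|\qquad\text{for all }x\ge L . \tag{34}$$

Apart from the factors $x^{\pm ia}$, both helicities propagate with the same scalar functions, up to this error. The polarization of each partial wave is consequently rotated by

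$$\beta=\frac{\kappa}{2}\ln\frac{\rho_o}{\rho_s}. \tag{35}$$

Equation (35) is the rule of Ref. [10] applied to the SCS. What Eq. (34) adds is an explicit bound on its error, valid for every position of source and observer outside the turning point.

## VI. DISCUSSION

In Ref. [6] the wave numbers were given as $k_\pm=\omega\pm\frac12\kappa\cos\gamma$, with $\gamma$ the angle to a fixed direction. This led to $\beta=\frac12\kappa r\cos\gamma$ after a distance $r$, and $\kappa$ was identified with the inverse length of Ref. [2]. However, the gradient of Eq. (3) is $\kappa\hat\rho/\rho$. The factor $1/\rho$ is missing from that dispersion relation, and the direction $\hat\rho$ changes along the ray. Restoring both turns the linear law into Eq. (35). Since $\lambda$ is dimensionless, the value $\lambda\sim10^{-26}$ eV cannot be retained.

For 150 GHz radiation passing a parsec from the string at a generic angle, $kd\sim10^{20}$. Equation (34) then shows that Eq. (35) is extremely accurate, and we may use it for a new estimate of the coupling. We neglect the deficit angle and assume a single straight string whose profile is static in comoving coordinates. Conformal invariance then carries Eq. (35) over to an expanding universe.

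By Gauss's law, the mean of $\ln\rho$ over a sphere of radius $r>\rho_o$ centred on the observer has derivative $(r^2-\rho_o^2)^{1/2}/r^2$. For $r<\rho_o$ the derivative vanishes. Integrating out to the last-scattering radius $r_*>\rho_o$ gives the sky-averaged rotation

$$\bar\beta=-\frac\kappa2\Big[\operatorname{arccosh}\frac{r_*}{\rho_o}-\sqrt{1-\frac{\rho_o^2}{r_*^2}}\,\Big]. \tag{36}$$

For $r_*\simeq14$ Gpc and $\rho_o\ge1$ pc, the bracket is at most about 23. Attributing the central value of Ref. [5] to the string would therefore require $|\kappa|\gtrsim4\times10^{-4}$.

On the other hand, take $G_0\mu\le10^{-6}$ and $\xi\simeq1$ as in Ref. [6], together with $\alpha_0^2\lesssim1.2\times10^{-5}$ from the Cassini experiment [19]. Then $|\kappa|\lesssim5\times10^{-11}|\lambda|$, so $|\lambda|$ would have to be of order $10^7$ or larger. For $|\lambda|\le1$, the mean rotation is below $10^{-9}$ rad. These figures are order-of-magnitude estimates for the single-string model, and we have not fitted any data.

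## VII. CLOSING REMARKS

We have obtained the photon scattering matrix of a screwed cosmic string in closed form, to all orders in the Chern-Simons coupling. The same formula covers a string with both a radial and a winding gradient, and it has the axion vortex as a limit. For the screwed string it shows that diffraction reverses helicity but adds nothing to the rotation of the helicity-preserving wave. It also gives the reversal cross section at all couplings and an explicit error bound for the logarithmic rotation law.

The solution is exact for waves on the background (1), which is itself of first order in $G_0\mu$. Conversion of photons into dilatons is not included. Independence of the core was shown for $c=0$. A winding string can carry charged zero modes, which may change the boundary condition on the axis and would need a separate treatment.
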